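\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ch}{\mathrm{ch}}

\title[Length of the principal series]{Multiplicities of products of Speh
representations. Application to the length of the principal series of
$p$-adic general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 20C08, 14M15}
\keywords{principal series, multisegments, Speh representations}

\begin{document}

\begin{abstract}
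We prove that the largest length of a principal series representation of
$\GL_n$ over a non-archimedean local field lies between $(n!)^{1/4-o(1)}$ and
$(n!)^{1/2+o(1)}$. The same holds for the largest multiplicity of an
irreducible constituent. In particular, neither admits a bound exponential in
$n$. We also give a closed formula for the exponential growth rate of the
multiplicities along every ray in an explicit open cone of multisegments, and
deduce the exact growth rate of the length for a cone of inducing characters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field with normalized absolute value
$|\cdot|$, and let $\chi_1,\dots,\chi_n$ be smooth complex characters of
$F^\times$. We denote by $\chi_1\times\cdots\times\chi_n$ the principal series
representation of $\GL_n(F)$ obtained from them by normalized parabolic
induction. As the characters vary, let $L(n)$ be the largest length of this
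representation, and $M(n)$ the largest multiplicity of an irreducible
constituent. Bernstein and Zelevinsky prove in \cite{BZ} that $L(n)\le n!$.
When the characters are distinct, the constituents are described by Zelevinsky
in \cite{Z80}, and by Rodier in \cite{Rod} for split reductive groups. There
are then no multiplicities, and the length is at most $2^{n-1}$. For repeated
characters, a multiplicity $2$ already occurs when $n=4$ (see \cite{Z80}). In
\cite{Z81}, Zelevinsky conjectures that the multiplicities are dimensions of
intersection cohomology groups of orbit closures for a quiver of type $A$. This
is now a theorem (see \cite{CG} and \cite{Ar}). It gives an algorithm for each
$n$, but it does not say how large the answer can be.

\medskip

The aim of this article is to determine the order of magnitude of $\log L(n)$
and $\log M(n)$. To our knowledge, it was not known whether an exponential
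bound, as in the case of distinct characters, holds in general. We show that
it does not, and that both logarithms have order $n\log n$:
\begin{equation}\label{intro}
(n!)^{1/4-o(1)}\le M(n)\le L(n)\le (n!)^{1/2+o(1)}.
\end{equation}
The new point is the lower bound. The upper bound comes from a standard
argument with Iwahori-fixed vectors. We do not determine the best exponent in
\eqref{intro}, but we obtain matching bounds when the characters are repeated
sufficiently often.

\medskip

The proof takes place in the Grothendieck ring. By a formula of Tadi\'c
\cite{T95}, the classes of Speh representations are minors of a unitriangular
matrix, whose entries just above the diagonal are the characters $|\cdot|^i$.
These entries are Laurent polynomials with positive coefficients in the
minors. This is a special case of the Chamber Ansatz of Berenstein, Fomin and
Zelevinsky \cite{BFZ}. Reading such identities as statements about products of
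simple modules is the point of view of Hernandez and Leclerc in \cite{HL}.
Clearing all the denominators in a long product would be too expensive for our
purpose. We use instead one auxiliary representation, which is recovered after
each round of multiplications and can be used again. The idea of a reusable
auxiliary factor is known in quantum information theory as catalysis (see
\cite{JP}), and it is close to the asymptotic methods of Strassen \cite{St}.

\bigskip

In section~\ref{prelim}, we fix notation and state the results on the
Zelevinsky classification that we need. In section~\ref{upper}, we prove the
upper bounds. In particular, the multiplicity $\mu(\m)$ of the irreducible
representation attached to a multisegment $\m$ is at most an explicit product
$B(\m)$ of multinomial coefficients (proposition~\ref{propB}).

\medskip

In section~\ref{lower}, we prove an inequality in the other direction
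(theorem~\ref{main}). It shows that the bound $B(\m)$ gives the exact growth
rate of $\mu(j\m)$ for an open cone of multisegments (theorem~\ref{rate}).

\medskip

In section~\ref{length}, we apply these results to the length.
Theorem~\ref{exactlength} gives its exact growth rate for a cone of
characters. For instance, if $|\cdot|^i$ is repeated $j\,i(m+1-i)$ times for
$1\le i\le m$, then the $j$-th root of the length tends to
$$\prod_{i=1}^m i^{\,i(m+1-i)}.$$
Theorem~\ref{box} deals with the characters $|\cdot|,\dots,|\cdot|^m$, each
repeated $K$ times. If $K\ge m^3$ and $m\to\infty$, the length is
$m^{(1-o(1))n}$, where $n=mK$. We deduce the bounds \eqref{intro}
(theorem~\ref{factorial}), and their analogue for the split classical groups
(corollary~\ref{classical}).

\medskip

Section~\ref{examples} contains some examples and a geometric interpretation.

\section{Preliminaries and notation}\label{prelim}

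\subsection{The Grothendieck ring}

All representations are complex, smooth and of finite length. Let $R$ be the
direct sum over $n\ge0$ of the Grothendieck groups of representations of
$\GL_n(F)$. Normalized parabolic induction makes $R$ a commutative ring. It is
a polynomial ring \cite[7.5]{Z80}, and therefore has a field of fractions. We
use the same letter for a representation and its class.

For $y,z\in R$, we write $y\ge z$ if $y-z$ is a combination of irreducible
classes with nonnegative coefficients. Such an inequality can be multiplied by
any element that is $\ge0$. If $y\ge0$, we denote its length by $\ell(y)$.

For $i\in\mathbb Z$, let $x_i\in R$ be the character $|\cdot|^i$ of
$\GL_1(F)$. For a finitely supported family $\nu=(\nu_i)$ of nonnegative
integers, we put $x^\nu=\prod_i x_i^{\nu_i}$. This is the class of an
unramified principal series of $\GL_n(F)$, where $n=\sum_i\nu_i$.

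\subsection{Multisegments}

A segment is a set of integers $[p,q]=\{p,p+1,\dots,q\}$ with $p\le q$. We say
that it begins at $p$. We denote by $Z([p,q])$ the character
$|\det|^{(p+q)/2}$ of $\GL_{q-p+1}(F)$. A multisegment $\m$ is a finite
multiset of segments, written additively. Its support $\nu(\m)$ is the family
whose term $\nu_i(\m)$ is the number of segments of $\m$ containing $i$. We
write $\n\subset\m$ if $\m-\n$ is a multisegment.

The following results are proved in \cite{Z80} (see 4.2, 6.1 and 8.4).

\begin{prop}\label{zel}
\leavevmode
\begin{enumerate}
\item[$(i)$] Let $\m=\Delta_1+\dots+\Delta_t$, where the beginnings of the
segments are weakly decreasing. Then $Z(\Delta_1)\times\cdots\times
Z(\Delta_t)$ has a unique irreducible subrepresentation $Z(\m)$, whose class
depends only on $\m$.
\item[$(ii)$] The map $\m\mapsto Z(\m)$ is a bijection from the multisegments
of support $\nu$ to the classes of irreducible constituents of $x^\nu$.
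\item[$(iii)$] If $\Delta_1,\dots,\Delta_t$ have the same beginning, then
$Z(\Delta_1)\times\cdots\times Z(\Delta_t)$ is irreducible.
\item[$(iv)$] For all $\m$ and $\n$, we have $Z(\m)Z(\n)\ge Z(\m+\n)$.
\end{enumerate}
\end{prop}

We denote by $\mu(\m)\ge1$ the multiplicity of $Z(\m)$ in $x^{\nu(\m)}$.
Translating all the segments by the same integer is a twist by a power of
$|\det|$, so it does not change $\mu(\m)$.

\begin{lemm}\label{super}
We have $\mu(\m+\n)\ge\mu(\m)\mu(\n)$. In particular, $\mu(\m)\ge\mu(\n)$ if
$\n\subset\m$.
\end{lemm}

\begin{proof}
By proposition~\ref{zel}\,$(iv)$,
$$x^{\nu(\m)}x^{\nu(\n)}\ge\mu(\m)\mu(\n)Z(\m)Z(\n)\ge\mu(\m)\mu(\n)Z(\m+\n).
\qedhere$$
\end{proof}

\subsection{Jacquet modules}\label{jacquet}

Let $\pi$ be a representation all of whose constituents are of the form
$Z(\m)$. Consider the semisimplification of its normalized Jacquet module with
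respect to the Borel subgroup. We record it as a sum of words $\ch(\pi)$, the
word $(i_1,\dots,i_n)$ standing for the character
$|\cdot|^{i_1}\otimes\cdots\otimes|\cdot|^{i_n}$. The map $\ch$ is additive.
By the geometric lemma \cite[2.12]{BZ}, it sends products to shuffle products.
Moreover $\ch(Z([p,q]))=(p,p+1,\dots,q)$.

Suppose that $\pi\ne0$ embeds in $\sigma_1\times\cdots\times\sigma_t$, where
the $\sigma_p$ are irreducible. By Frobenius reciprocity,
$\sigma_1\otimes\cdots\otimes\sigma_t$ is a quotient of a Jacquet module of
$\pi$. Since Jacquet functors are exact and transitive, $\ch(\pi)$ is
coefficientwise at least the concatenation product
$\ch(\sigma_1)\cdots\ch(\sigma_t)$.

\subsection{Speh representations}

We fix an integer $m\ge1$, and we consider multisegments whose segments are
contained in $[1,m]$. We put
$$\T=\{(r,c)\in\mathbb Z^2 : r\ge1,\ c\ge1,\ r+c\le m+1\}.$$
For $1\le i\le m$, the diagonal $\T_i=\{(r,c)\in\T: r+c=i+1\}$ has $i$
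elements. For $(r,c)\in\T$, we put
$$\fr_{r,c}=\sum_{p=1}^r[p,p+c-1],\qquad D_{r,c}=Z(\fr_{r,c}).$$
Up to a twist, $D_{r,c}$ is a Speh representation. By convention,
$D_{r,0}=D_{0,c}=1$.

Let $H=(h_{p,q})_{1\le p,q\le m+1}$ be the upper unitriangular matrix over $R$
with $h_{p,q}=Z([p,q-1])$ for $p<q$. In particular $h_{i,i+1}=x_i$. The
following formula is due to Tadi\'c \cite{T95} (see also \cite{LM}). It is
usually stated in the Langlands classification, and the form below is obtained
by applying the Zelevinsky involution.

\begin{prop}\label{tadic}
For $(r,c)\in\T$, the class $D_{r,c}$ is the minor of $H$ with rows
$1,\dots,r$ and columns $c+1,\dots,c+r$.
\end{prop}

\section{Upper bounds}\label{upper}

\subsection{A product of multinomial coefficients}

\begin{defi}
For a multisegment $\m$ and $(r,c)\in\T$, let $a_{r,c}(\m)$ be the number of
segments of $\m$ that begin at $r$ and have at least $c$ elements. The array
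$a(\m)$ determines $\m$, and $\nu_i(\m)=\sum_{z\in\T_i}a_z(\m)$. We put
$$\boxed{B(\m)=\frac{\prod_{i=1}^m\nu_i(\m)!}{\prod_{z\in\T}a_z(\m)!}.}$$
\end{defi}

\begin{prop}\label{propB}
For every multisegment $\m$, we have $\mu(\m)\le B(\m)$.
\end{prop}

\begin{proof}
Put $a=a(\m)$ and $\nu=\nu(\m)$. Let $\sigma_r$ be the product of the
$Z(\Delta)$ over the segments $\Delta$ of $\m$ that begin at $r$. By
proposition~\ref{zel}, each $\sigma_r$ is irreducible and $Z(\m)$ embeds in
$\sigma_m\times\cdots\times\sigma_1$.

Let $w_r$ be the weakly increasing word in which the letter $r+c-1$ occurs
$a_{r,c}$ times. Since $\ch(\sigma_r)$ is a shuffle product of strictly
increasing words, the coefficient of $w_r$ in it is $\prod_c a_{r,c}!$. By
section~\ref{jacquet}, the coefficient of $w_m\cdots w_1$ in $\ch(Z(\m))$ is
therefore at least $\prod_z a_z!$. Its coefficient in $\ch(x^\nu)$ is
$\prod_i\nu_i!$. Hence $\mu(\m)\prod_z a_z!\le\prod_i\nu_i!$.
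\end{proof}

\begin{rema}
Geometrically, bounds of this kind come from resolutions of orbit closures by
vector bundles over products of flag varieties, such as those of Reineke
\cite{Re}.
\end{rema}

\begin{coro}\label{corB}
If $\nu$ is supported in $[1,m]$ and $n=\sum_i\nu_i$, then
$$\ell(x^\nu)\le\prod_{i=1}^m i^{\,\nu_i}\qquad\text{and}\qquad
\ell(x^\nu)\le2^n\prod_{i=1}^m\nu_i!.$$
\end{coro}

\begin{proof}
The length is the sum of the $\mu(\m)$ over the multisegments of support
$\nu$. It is therefore at most the sum of $\prod_i\nu_i!/\prod_z a_z!$ over
all arrays $a$ of nonnegative integers with diagonal sums $\nu_i$. By the
multinomial theorem, this sum is $\prod_i i^{\,\nu_i}$.

For the second bound, it is enough to show that there are at most $2^n$
multisegments of support $\nu$. For each $i$, list the $\nu_i$ segments
containing $i$ in increasing order of their beginnings, and record for each
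whether it contains $i+1$. By induction on $i$, these $n$ bits and $\nu$
determine the beginnings of the segments containing $i$. They therefore
determine $a(\m)$.
\end{proof}

\subsection{Iwahori-fixed vectors}

The next bound is a direct consequence of the work of Borel \cite{Bo} and
Casselman \cite{Ca}.

\begin{prop}\label{iwahori}
Let $G$ be a split connected reductive group over $F$ with Weyl group $W$, and
let $k(W)$ be the number of conjugacy classes of $W$. The length of an
unramified principal series of $G(F)$ is at most
$$\sum_{\tau\in\mathrm{Irr}(W)}\dim\tau\le\sqrt{k(W)\,|W|}.$$
Moreover $L(n)\le\sqrt{2^n\,n!}$.
\end{prop}

\begin{proof}
Taking the vectors fixed by an Iwahori subgroup is an exact functor. By
\cite{Bo} and \cite{Ca}, it kills no irreducible constituent of an unramified
principal series. The fixed vectors of the principal series form the regular
module of the finite Hecke algebra, and this algebra is isomorphic to
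$\mathbb C[W]$. A composition series thus gives a strictly increasing chain of
submodules in a module of length $\sum_\tau\dim\tau$. The displayed inequality
is the Cauchy--Schwarz inequality.

For the symmetric group we have $k(W)\le2^n$, which proves the last bound for
unramified characters. In general, we group the characters
$\chi_1,\dots,\chi_n$ according to their classes modulo $|\cdot|^{\mathbb Z}$,
into groups of sizes $n_1,\dots,n_t$. Each group gives a twist of an
unramified principal series. A product of irreducible constituents, one from
each group, is irreducible \cite[8.5]{Z80}. The length is therefore at most
$\prod_p\sqrt{2^{n_p}n_p!}\le\sqrt{2^n\,n!}$.
\end{proof}

\section{Multiplicities of products of Speh representations}\label{lower}

We keep the integer $m$ and the notation of section~\ref{prelim}.

\subsection{A change of variables}

For $(r,c)\in\T$, we define an element of the field of fractions of $R$ by
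$$\boxed{u_{r,c}=\frac{D_{r,c}\,D_{r-1,c-1}}{D_{r-1,c}\,D_{r,c-1}}.}$$
These are the parameters of a factorization of $H$ into elementary matrices,
as in \cite{BFZ}. We only need the following identity, which we prove
directly.

\begin{lemm}\label{laurent}
For $1\le i\le m$, we have $x_i=\sum_{z\in\T_i}u_z$.
\end{lemm}

\begin{proof}
For $1\le r\le i$, let $E_r$ be the minor of $H$ with rows $1,\dots,r-1,i$ and
columns $i+2-r,\dots,i+1$, and put $S_r=E_r/D_{r-1,i+1-r}$. Then $S_1=x_i$ and
$S_i=D_{i,1}/D_{i-1,1}=u_{i,1}$.

Let $1\le r<i$ and $c=i+1-r$. Consider the submatrix of $H$ with rows
$1,\dots,r,i$ and columns $c,\dots,i+1$. Its determinant is $E_{r+1}$. By
proposition~\ref{tadic}, deleting one row and one column gives the following
minors:
$$\begin{array}{c|cc}
 &\text{column }c&\text{column }i+1\\ \hline
\text{row }r&E_r&D_{r-1,c-1}\\
\text{row }i&D_{r,c}&D_{r,c-1}
\end{array}$$
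For the upper right entry, we use the fact that row $i$ is $(0,\dots,0,1)$ on
the columns $c,\dots,i$. Deleting both rows and both columns gives
$D_{r-1,c}$. The Desnanot--Jacobi identity therefore reads
$$E_{r+1}D_{r-1,c}=E_rD_{r,c-1}-D_{r-1,c-1}D_{r,c}.$$
Dividing by $D_{r-1,c}D_{r,c-1}$, we obtain $S_r=S_{r+1}+u_{r,c}$. The lemma
follows by summing over $r$.
\end{proof}

\begin{exem}
For $m=3$, we obtain
$$x_1=D_{1,1},\qquad x_2=\frac{D_{1,2}+D_{2,1}}{D_{1,1}},\qquad
x_3=\frac{D_{1,3}}{D_{1,2}}+\frac{D_{2,2}D_{1,1}}{D_{1,2}D_{2,1}}
+\frac{D_{3,1}}{D_{2,1}}.$$
\end{exem}

Let $b=(b_z)_{z\in\T}$ be an array of integers, extended by zero outside $\T$.
We put $u^b=\prod_z u_z^{b_z}$ and
$$(\nabla b)_{r,c}=b_{r,c}-b_{r+1,c}-b_{r,c+1}+b_{r+1,c+1}.$$
The definition of the $u_z$ gives
\begin{equation}\label{monomial}
u^b=\prod_{z\in\T}D_z^{(\nabla b)_z}.
\end{equation}

\begin{defi}
A multisegment $\m$ is \emph{decreasing} if, for $1\le p\le q\le m$, the
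segment $[p,q]$ occurs in $\m$ at least as often as $[p+1,q+1]$.
\end{defi}

If $a=a(\m)$, then $(\nabla a)_{r,c}$ is the multiplicity of $[r,r+c-1]$ in
$\m$ minus that of $[r+1,r+c]$. Hence $\m$ is decreasing if and only if
$\nabla a\ge0$ on $\T$. In that case a telescoping sum gives
\begin{equation}\label{rectangles}
\m=\sum_{z\in\T}(\nabla a)_z\,\fr_z.
\end{equation}
Conversely, every sum of multisegments $\fr_z$ is decreasing.

\subsection{The main inequality}

We introduce the auxiliary multisegment and the auxiliary representation
$$\fc=\sum_{z\in\T}\fr_z,\qquad C=\prod_{z\in\T}D_z.$$

\begin{theo}\label{main}
Let $\m$ be a decreasing multisegment, and put $e=1+2\max_z a_z(\m)$. Then,
for every $j\ge0$,
$$\mu(j\m+e\fc)\ge B(\m)^j.$$
\end{theo}

The essential point is that $e$ does not depend on $j$. The proof rests on the
following lemma.

\begin{lemm}\label{catalyst}
With $\m$ and $e$ as in the theorem, put $a=a(\m)$ and $\nu=\nu(\m)$. Then
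$$x^\nu C^e\ge B(\m)\,u^aC^e.$$
\end{lemm}

\begin{proof}
Let $b$ be an array with $0\le b_z\le a_z$ for all $z$. Then
$(\nabla b)_z\ge1-e$ for all $z$. By \eqref{monomial}, $u^bC^e$ is a monomial
in the $D_z$ whose exponents are all at least $1$. Multiplying by one factor
$u_z$ lowers each exponent by at most $1$. Hence, for every $z\in\T$,
\begin{equation}\label{positive}
u_z\,u^bC^e\in R\qquad\text{and}\qquad u_z\,u^bC^e\ge0.
\end{equation}

Write $x^\nu=x_{i_1}\cdots x_{i_n}$. For $0\le t\le n$, let $\mathcal P_t$ be
the set of sequences $(z_1,\dots,z_t)$ with $z_p\in\T_{i_p}$ in which each
$z\in\T$ occurs at most $a_z$ times. We show by induction on $t$ that
\begin{equation}\label{paths}
x_{i_1}\cdots x_{i_t}\,C^e\ge
\sum_{(z_1,\dots,z_t)\in\mathcal P_t}u_{z_1}\cdots u_{z_t}\,C^e.
\end{equation}
This is an equality for $t=0$. Suppose that it holds for some $t<n$. We
multiply it by $x_{i_{t+1}}$ and expand the right-hand side by
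lemma~\ref{laurent}. We obtain the sum of the terms
$u_{z_1}\cdots u_{z_t}u_zC^e$, for $(z_1,\dots,z_t)\in\mathcal P_t$ and
$z\in\T_{i_{t+1}}$. By \eqref{positive}, each of these terms is $\ge0$.
Discarding those for which $(z_1,\dots,z_t,z)\notin\mathcal P_{t+1}$ gives
\eqref{paths} for $t+1$.

Since $\sum_z a_z=n$, each $z$ occurs exactly $a_z$ times in a sequence of
$\mathcal P_n$. So for $t=n$ every term on the right of \eqref{paths} is
$u^aC^e$. To choose such a sequence is to distribute, for each $i$, the
$\nu_i$ indices $p$ with $i_p=i$ among the elements $z$ of $\T_i$, with $a_z$
indices for $z$. Hence $\mathcal P_n$ has $B(\m)$ elements.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
Since $\m$ is decreasing, \eqref{monomial} shows that $u^a$ lies in $R$ and is
$\ge0$. We may therefore multiply the inequality of lemma~\ref{catalyst} by
powers of $u^a$ and of $x^\nu$. By induction on $j$, we get
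$$x^{j\nu}C^e\ge B(\m)^j\,u^{ja}C^e.$$
On the left, $x^{\nu(\fc)}\ge C$, because $x^{\nu(\fr_z)}\ge D_z$ for each
$z$. On the right, \eqref{monomial}, \eqref{rectangles} and
proposition~\ref{zel}\,$(iv)$ give
$$u^{ja}C^e=\prod_{z\in\T}Z(\fr_z)^{\,j(\nabla a)_z+e}\ge Z(j\m+e\fc).$$
Thus $x^{\nu(j\m+e\fc)}\ge B(\m)^j\,Z(j\m+e\fc)$.
\end{proof}

\subsection{Growth rate of the multiplicities}

\begin{theo}\label{rate}
Let $\m$ be a decreasing multisegment in which every segment of $[1,m]$
occurs. Put $a=a(\m)$ and $\nu=\nu(\m)$. Then
$$\lim_{j\to\infty}\mu(j\m)^{1/j}
=\frac{\prod_{i=1}^m\nu_i^{\,\nu_i}}{\prod_{z\in\T}a_z^{\,a_z}}.$$
\end{theo}

\begin{proof}
Let $\beta$ be the right-hand side. By Stirling's formula,
$B(j\m)^{1/j}\to\beta$. So the upper limit is at most $\beta$ by
proposition~\ref{propB}.

Fix $d\ge1$ and put $e=1+2d\max_z a_z$. Since every segment occurs in $\m$,
there is an integer $j_0$ with $e\fc\subset j_0\m$. For $j\ge j_0$, put
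$t=\lfloor(j-j_0)/d\rfloor$. Then $td\m+e\fc\subset j\m$. By lemma~\ref{super}
and by theorem~\ref{main} applied to $d\m$,
$$\mu(j\m)\ge\mu(td\m+e\fc)\ge B(d\m)^t.$$
The lower limit of $\mu(j\m)^{1/j}$ is therefore at least $B(d\m)^{1/d}$. We
conclude by letting $d$ tend to infinity.
\end{proof}

\section{Length of the principal series}\label{length}

\subsection{A fixed set of exponents}

The first bound of corollary~\ref{corB} gives the exact growth rate on a cone
of characters.

\begin{theo}\label{exactlength}
Let $f_1,\dots,f_m$ be positive integers, and put $f_{m+1}=f_{m+2}=0$. Suppose
that $f_i-2f_{i+1}+f_{i+2}\ge0$ for $1\le i\le m$, and put $\nu_i=i\,f_i$.
Then
$$\lim_{j\to\infty}\ell(x^{j\nu})^{1/j}=\prod_{i=1}^m i^{\,\nu_i}.$$
\end{theo}

\begin{proof}
The differences $f_q-f_{q+1}$, for $1\le q\le m$, are weakly decreasing, and
the last one is $f_m>0$. Let $\m$ be the multisegment in which each segment
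$[p,q]\subset[1,m]$ occurs $f_q-f_{q+1}$ times. It satisfies the hypotheses of
theorem~\ref{rate}. Moreover $a_z(\m)=f_i$ for $z\in\T_i$, so its support is
$\nu$. Hence
$$\lim_{j\to\infty}\mu(j\m)^{1/j}=\prod_{i=1}^m\frac{(if_i)^{if_i}}{f_i^{\,if_i}}
=\prod_{i=1}^m i^{\,\nu_i}.$$
Since $\mu(j\m)\le\ell(x^{j\nu})\le\prod_i i^{\,j\nu_i}$ by
corollary~\ref{corB}, the theorem follows.
\end{proof}

\subsection{A growing set of exponents}

For $m,K\ge1$, we put $\pi_{m,K}=(x_1x_2\cdots x_m)^K$. This is the class of a
principal series of $\GL_n(F)$, where $n=mK$.

\begin{theo}\label{box}
There is an absolute constant $s_0$ with the following property. If
$s=\min(m,K^{1/3})\ge s_0$, then there is a multisegment $\m$ such that
$Z(\m)$ is a constituent of $\pi_{m,K}$ and
$$n\,(\log s-2\log\log s-7)\le\log\mu(\m)\le\log\ell(\pi_{m,K})
\le n\log\min(m,2K).$$
\end{theo}

\begin{proof}
The last inequality follows from corollary~\ref{corB}. For the first one, we
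put
$$d=\Big\lfloor\frac{s}{\log s}\Big\rfloor,\qquad
k=\Big\lfloor\frac{d}{\log s}\Big\rfloor,\qquad
j=\Big\lfloor\frac{K-d^3}{k}\Big\rfloor,\qquad
t=\Big\lfloor\frac{m}{d}\Big\rfloor.$$
We take $s_0$ large enough that $\log s>5$, that $3\le k\le d/2$, and that
\begin{equation}\label{logk}
\log k\ge\log s-2\log\log s-1.
\end{equation}

We apply section~\ref{lower} with $d$ in place of $m$, to the decreasing
multisegment $\fr=\fr_{k,d+1-k}$. The entries of $a(\fr)$ are $0$ or $1$, so
$e=3$. Moreover $\nu_i(\fr)=\min(i,k,d+1-i)$ for $1\le i\le d$, so
$B(\fr)\ge(k!)^{d-2k}$. By theorem~\ref{main}, the multisegment
$\n=j\fr+3\fc$ satisfies
$$\mu(\n)\ge(k!)^{j(d-2k)}.$$
Since $\fr_{r,c}$ has $r$ segments, the number of segments of $3\fc$ is
$$3\sum_{r=1}^d r(d+1-r)=\frac{d(d+1)(d+2)}{2},$$
which is at most $d^3$ because $d\ge4$. Hence $\nu_i(\n)\le jk+d^3\le K$ for
$1\le i\le d$.

Consider the translates of $\n$ by $0,d,\dots,(t-1)d$. They are supported in
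disjoint intervals of $[1,m]$. By adding segments with one element to their
sum, we obtain a multisegment $\m$ with $x^{\nu(\m)}=\pi_{m,K}$.
Lemma~\ref{super} and the inequality $\log k!\ge k(\log k-1)$ give
$$\log\mu(\m)\ge t\log\mu(\n)\ge td\cdot jk\cdot\Big(1-\frac{2k}{d}\Big)
(\log k-1).$$
Since $s\le m$ and $s^3\le K$, we have
$$td\ge m-d\ge m\Big(1-\frac1{\log s}\Big),\qquad
jk\ge K-2d^3\ge K\Big(1-\frac2{\log s}\Big).$$
We also have $2k/d\le2/\log s$ and $k\le s$. Therefore
$$\log\mu(\m)\ge n\Big(1-\frac5{\log s}\Big)(\log k-1)\ge n(\log k-6),$$
and we conclude by \eqref{logk}.
\end{proof}

\begin{rema}
The theorem shows that $\ell(\pi_{m,K})^{1/n}$ is bounded on a set of pairs
$(m,K)$ if and only if $\min(m,K)$ is bounded on that set. If $K\ge m^3$ and
$m\to\infty$, the two sides of the estimate are equivalent, and
$\log\ell(\pi_{m,K})\sim n\log m$.
\end{rema}

\subsection{The largest length}

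\begin{theo}\label{factorial}
As $n$ tends to infinity,
$$\tfrac14\,n\log n-2n\log\log n-O(n)\le\log M(n)\le\log L(n)
\le\tfrac12\,n\log n+O(n).$$
The lower bound holds already for unramified characters.
\end{theo}

\begin{proof}
The upper bound is proposition~\ref{iwahori}. Put $m=\lfloor n^{1/4}\rfloor$
and $K=\lfloor n/m\rfloor$. Then $K\ge m^3$ and $n-m<mK\le n$. For large $n$,
take the multisegment given by theorem~\ref{box} with $s=m$, and add $n-mK$
copies of $[1,1]$ to it. By lemma~\ref{super},
$$\log M(n)\ge(n-m)(\log m-2\log\log m-7).$$
Since $\log m=\frac14\log n+o(1)$, this is the required bound.
\end{proof}

\begin{coro}\label{classical}
Let $G$ be one of the split groups $\mathrm{Sp}_{2n}$, $\mathrm{SO}_{2n+1}$,
$\mathrm{SO}_{2n}$, and let $W$ be its Weyl group. As $n$ tends to infinity,
the largest length of an unramified principal series of $G(F)$ lies between
$|W|^{1/4-o(1)}$ and $|W|^{1/2+o(1)}$.
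\end{coro}

\begin{proof}
We have $\log|W|=n\log n+O(n)$ and $\log k(W)=O(n)$, so the upper bound
follows from proposition~\ref{iwahori}. The group $G$ has a Levi subgroup
isomorphic to $\GL_n$. Parabolic induction from this subgroup is exact, kills
no nonzero representation, and sends unramified principal series to unramified
principal series. The lower bound thus follows from theorem~\ref{factorial}.
\end{proof}

\begin{rema}
We do not know whether $\log L(n)/(n\log n)$ has a limit. The exponent $1/4$
comes from the representation $C$, which belongs to a group of rank of order
$m^4$.
\end{rema}

\section{Examples}\label{examples}

\subsection{The case $m=2$}

Here $x_1x_2=D_{1,2}+D_{2,1}$. The two terms are the twists by $|\det|^{3/2}$
of the trivial and Steinberg representations of $\GL_2(F)$. By a theorem of
Bernstein \cite{Be}, a product of irreducible unitary representations is
irreducible. So the decomposition of $\pi_{2,K}$ into irreducible classes is
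$$\pi_{2,K}=\sum_{p=0}^K\binom Kp\,D_{1,2}^{\,p}\,D_{2,1}^{\,K-p}.$$
Proposition~\ref{propB} is an equality for each of these constituents, and the
length $2^K$ is the first bound of corollary~\ref{corB}.

The bound $B$ can be far from the truth for multisegments that are not
decreasing. For $\m=[1,2]+[2,2]$, the representation $Z(j\m)$ is the spherical
constituent, so $\mu(j\m)=1$, whereas $B(j\m)=\binom{2j}{j}$.

\subsection{Unitary representations}

Let $\lambda_1,\dots,\lambda_m$ be positive integers, and put
$\m=\sum_{r=1}^m\lambda_r\,\fr_{r,m+1-r}$. This multisegment satisfies the
hypotheses of theorem~\ref{rate}. After a twist by $|\det|^{-(m+1)/2}$, each
$D_{r,m+1-r}$ is unitary \cite{T86}. By \cite{Be}, we have
$Z(j\m)=\prod_rD_{r,m+1-r}^{\,j\lambda_r}$, and this representation is unitary
after the same twist. The entries of $a(\m)$ are the sums
$\lambda_{p,q}=\lambda_p+\dots+\lambda_q$ for $1\le p\le q\le m$, and
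$$\nu_i=\sum_{r=1}^m\lambda_r\min(i,\,r,\,m+1-i,\,m+1-r).$$
Theorem~\ref{rate} gives
$$\lim_{j\to\infty}\mu(j\m)^{1/j}=\prod_{i=1}^m\nu_i^{\,\nu_i}
\prod_{1\le p\le q\le m}\lambda_{p,q}^{-\lambda_{p,q}}.$$

When all the $\lambda_r$ are equal to $1$, we have $\nu_i=i(m+1-i)$, and we
recover the case $f_i=m+1-i$ of theorem~\ref{exactlength}. For $m=3$, the
support is $(3,4,3)$ and the limit is $2^4\,3^3=432$. For $m=4$, the support
is $(4,6,6,4)$, the group is $\GL_{20j}(F)$, and the limit is
$$2^6\,3^6\,4^4=11\,943\,936>2^{20}.$$
Thus, with only four distinct characters, the multiplicity of a single
constituent eventually exceeds the bound $2^{n-1}$ that holds for the whole
length when the characters are distinct.

\subsection{Orbit closures}

The multisegments of support $\nu$ index the orbits $\mathcal O_\m$ of
$\prod_i\GL_{\nu_i}(\mathbb C)$ on
$\bigoplus_i\mathrm{Hom}(\mathbb C^{\nu_i},\mathbb C^{\nu_{i+1}})$. By the
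theorem recalled in the introduction (\cite{Z81}, \cite{CG}, \cite{Ar}),
$\mu(\m)$ is the total dimension of the stalk at $0$ of the intersection
cohomology complex of $\overline{\mathcal O}_\m$. Since this variety is a cone,
$$\mu(\m)=\dim IH^*(\overline{\mathcal O}_\m;\mathbb Q).$$
Theorem~\ref{rate} therefore computes the exponential growth rate of the
intersection cohomology of the varieties $\overline{\mathcal O}_{j\m}$. By
theorem~\ref{factorial}, there are orbit closures with $\sum_i\nu_i=n$ whose
intersection cohomology has dimension at least $(n!)^{1/4-o(1)}$. By the
decomposition theorem, the same lower bound holds for the sum of the Betti
numbers of each of their resolutions of singularities.

\end{document}
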